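\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CI}{\mathcal I}
\newcommand{\CX}{\mathcal X}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\Krat}{\mathcal K_{\mathrm{rat}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[Recurrence and convergence without commutativity]
{A short proof of multiple recurrence and convergence without commutativity}
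\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Host proved mean convergence and multiple recurrence for
the iterates $T^n$ and $S^{p(n)}$, where $T$ has zero entropy,
$\deg(p)\geq 2$, and $T,S$ need not commute. They also showed that the
rational Kronecker factors are characteristic. We give a short proof of all
three results. It uses no Furstenberg systems, no Pinsker factor, no
Wiener--Wintner theorem, and no structure theory for $T$. That transformation
is handled by an elementary entropy estimate and one application of van der
Corput's inequality. The same argument gives convergence along arbitrary long
intervals and bounded gaps for the set of large returns.
\end{abstract}

\maketitle

\section{Introduction and main results}

Two commuting measure preserving transformations $T,S$ have the multiple
recurrence property, by a theorem of Furstenberg and Katznelson~\cite{FuK},
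and the averages of $T^nf\cdot S^ng$ converge in the mean, by a theorem of
Conze and Lesigne~\cite{CL}. If no relation between $T$ and $S$ is assumed,
both statements are false, and changing the iterates from $n,n$ to $n,n^2$
does not repair them~\cite{FLW}. Frantzikinakis and Host~\cite{FH} discovered
that, for the latter pair, positive entropy is the only obstruction. The
purpose of this article is to give a simpler proof of their results.

\subsection{Results}
Throughout, $T$ and $S$ are invertible measure preserving transformations of
a Lebesgue probability space $(X,\CX,\mu)$, as in~\cite{FH}. They need not
commute or be ergodic. Given $p\in\Z[t]$, $f,g\in L^\infty(\mu)$, and a finite
interval $I\subset\N$, we put
$$
A_I(f,g):=\frac1{|I|}\sum_{n\in I}T^nf\cdot S^{p(n)}g .
$$

\begin{theorem}\label{T:conv}
Suppose that $T$ has zero entropy and $\deg(p)\geq2$. Then for all
$f,g\in L^\infty(\mu)$ the averages $A_I(f,g)$ converge in $L^2(\mu)$ as
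$|I|\to\infty$.
\end{theorem}

The limit depends only on the projections of $f$ and $g$ to the rational
Kronecker factors (defined in Section~\ref{SS:Krat}).

\begin{theorem}\label{T:char}
The limit in Theorem~\ref{T:conv} is the limit in $L^2(\mu)$ of $L_{k!}$ as
$k\to\infty$, where
$$
L_r:=\frac1r\sum_{j=1}^r T^j\E(f|\CI(T^r))\cdot S^{p(j)}\E(g|\CI(S^r)).
$$
In particular, it vanishes when $\E(f|\Krat(T))=0$ and also when
$\E(g|\Krat(S))=0$.
\end{theorem}

\begin{theorem}\label{T:rec}
Suppose that $T$ has zero entropy, $\deg(p)\geq2$, and $p(0)=0$. If $A\in\CX$
and $\ve>0$, then the integers $n\in\N$ with
$$
\mu(A\cap T^{-n}A\cap S^{-p(n)}A)\geq\mu(A)^3-\ve
$$
form a set with bounded gaps, and hence of positive lower density.
\end{theorem}

\begin{remark}
These statements contain Theorems~1.1--1.3 of~\cite{FH}, which concern the
intervals $\{1,\dots,N\}$ and lower density. Bounded gaps are announced there
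without proof.
\end{remark}

Xiao~\cite{X} extended the convergence theorem of~\cite{FH} to more
transformations, again by means of Furstenberg systems and Wiener--Wintner
theorems. For the iterates $n,n$, and for two non-linear polynomial iterates,
convergence can fail even when both transformations have zero entropy; see for
example~\cite{Au,HSY,KS}.

\subsection{Methods}
All three theorems follow quickly from one fact: if $\E(g|\Krat(S))=0$, then
$A_I(f,g)\to0$. Up to a small error, such a $g$ is the sum of a function
orthogonal to the Host--Kra factor $\CZ_\infty(S)$ and a function whose orbits
are nilsequences with mean zero on all arithmetic progressions. No such
decomposition of $f$ is needed.

For the first summand we keep an observation of~\cite{FH}: the correlations of
the sequence $(S^{p(n)}g)$ vanish on average. In~\cite{FH} this is turned into
a statement about the Pinsker factors of Furstenberg systems, which is then
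fed into a disjointness theorem. We expand a finite product and take its
logarithm instead (Proposition~\ref{P:uniform}). The product is the one behind
Azuma's inequality for multiplicative systems~\cite{Az}. Playing such an
inequality against entropy is a familiar idea, used for instance by
Tao~\cite{Tao}.

The main simplification concerns the second summand. In~\cite{FH}, the
nilsequence Wiener--Wintner theorem and a second use of the structure theorem
reduce $T$ to a nilsystem. An equidistribution theorem is then proved for
almost every starting point of that nilsystem. We remove $T^nf$ altogether by
van der Corput's inequality, which leaves the averages of
$$
g(S^{p(n)}x)\cdot g(S^{p(n+h)}T^{-h}x).
$$
Nothing relates the $S$-orbits of $x$ and $T^{-h}x$, but no relation is
needed. On connected minimal nilsystems the pair $p(n),p(n+h)$, unlike the
pair $n,p(n)$, is jointly equidistributed from \emph{every} pair of starting
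points. This comes down to comparing the two top coefficients of two
polynomials (Lemma~\ref{L:centre}). The closest precedent is the work of
Frantzikinakis and Zorin-Kranich~\cite{FZ}, who treated non-commuting
transformations along the two-variable iterates $m+p_i(n)$ through
equidistribution at every point. Lemma~\ref{L:decomp} is essentially theirs,
and we follow their way of passing to tori.

The proof still relies on the Host--Kra theory of the single transformation
$S$ and on Leibman's equidistribution criterion. These inputs are stated in
Section~\ref{S:background}. They predate~\cite{FH} and are used there too. No
result proved in~\cite{FH} is used here.

\subsection{Where are the hypotheses used?}
Zero entropy, which cannot be dropped~\cite[Proposition~1.4]{FH}, enters only
at the end of the proof of Proposition~\ref{P:uniform}. The condition
$\deg(p)\geq2$ enters twice: it makes $p(t+h)-p(t)$ non-constant for $h\neq0$,
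and it is needed in Lemma~\ref{L:centre}.

\subsection{Notation}
We write $Tf:=f\circ T$, $[H]:=\{1,\dots,H\}$, $\e(t):=e^{2\pi it}$, and
$\norm{\cdot}_q$ for the norm of $L^q(\mu)$. The letter $I$ always stands for
a finite interval of $\N$, and $\E_{n\in I}$ for the average over $I$. Limits
as $|I|\to\infty$ are uniform in the position of $I$. Equivalently, they hold
along every sequence of intervals whose lengths tend to infinity.

\section{Background and tools from ergodic theory}\label{S:background}

\subsection{Entropy}\label{SS:entropy}
Let $f\colon X\to\{0,1\}$ be measurable, let $\pi_H$ be the distribution on
$\{0,1\}^H$ of the word $(f(Tx),\dots,f(T^Hx))$, and let
$$
E_H:=-\sum_{w\in\{0,1\}^H}\pi_H(w)\log\pi_H(w).
$$
If $T$ has zero entropy, then $E_H/H\to0$ by definition. We need nothing else
from entropy theory.

\subsection{The rational Kronecker factor}\label{SS:Krat}
The sets invariant under $S^r$ form a $\sigma$-algebra $\CI(S^r)$, and
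$\Krat(S)$ is the $\sigma$-algebra generated by all of these, $r\in\N$. By the
martingale theorem, $\E(g|\CI(S^{k!}))\to\E(g|\Krat(S))$ almost everywhere and
in $L^2(\mu)$ for bounded $g$.

\subsection{Nilsystems and nilsequences}
Let $G$ be a nilpotent Lie group, $G^\circ$ its identity component, and
$\Gamma$ a discrete cocompact subgroup. The space $Y=G/\Gamma$ is a
\emph{nilmanifold}, and together with a translation $R\colon y\mapsto ay$,
$a\in G$, it is a \emph{nilsystem}. Integrals over nilmanifolds refer to the
Haar probability measure. A sequence $(y_n)$ is \emph{well distributed} in $Y$
if $\E_{n\in I}F(y_n)\to\int_YF$ as $|I|\to\infty$, for all $F\in C(Y)$.

We use the following standard facts, which are collected
in~\cite[Section~2]{FZ}.
\begin{itemize}
\item[(N1)] (\cite[2.19--2.22]{L1}, \cite[Proposition~2.1]{F}) Every orbit
closure in a nilsystem is a minimal nilsystem, and in a minimal nilsystem
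every orbit is well distributed. For every minimal nilsystem $(Y,R)$ there is
$r\in\N$ such that $(Y',R^q)$ is a minimal nilsystem for each connected
component $Y'$ of $Y$ and each $q\in r\N$.
\item[(N2)] (\cite[Proposition~3.1]{FK}) If $(Y,R)$ is a connected minimal
nilsystem, then its factor $Z:=[G^\circ,G^\circ]\backslash Y$ is isomorphic to
a torus with a unipotent affine map. Consequently, for $z\in Z$ and a
character $\chi$ of $Z$, there is $U\in\R[t]$ with $\chi(R^mz)=\e(U(m))$ for
all $m\in\Z$.
\item[(N3)] (Leibman~\cite[Theorem~2.17]{L1}, \cite[1.10]{L2}) Let
$Y=G/\Gamma$ be connected, $y\in Y$, $a_1,a_2\in G$, and $P_1,P_2\in\Z[t]$.
The sequence $(a_1^{P_1(n)}a_2^{P_2(n)}y)$ is well distributed in $Y$ if its
image in $[G^\circ,G^\circ]\backslash Y$ is well distributed.
\end{itemize}

A sequence $(F(R^my))_{m\in\N}$, with $(Y,R)$ a nilsystem, $y\in Y$, and
$F\in C(Y)$, is a \emph{basic nilsequence}. Uniform limits of such sequences
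are \emph{nilsequences}. They form a closed subspace of $\ell^\infty(\N)$ that
contains the periodic sequences. By (N1) we may always take $(Y,R)$ minimal,
and then, with $r$ as in (N1),
\begin{equation}\label{E:mean}
\lim_{N\to\infty}\E_{n\in[N]}F(R^{m+qn}y)=\int_{Y'}F
\qquad\text{for all } q\in r\N,
\end{equation}
where $Y'$ is the component of $R^my$. It follows that every nilsequence has a
mean along each progression $m+q\N$ with $m,q\in\N$. We call it
\emph{aperiodic} if all these means are zero.

\subsection{The Host--Kra factors}
Let $\CZ_1(S)\subset\CZ_2(S)\subset\cdots$ be the factors introduced
in~\cite{HK1}, and let $\CZ_\infty(S)$ be the factor they generate. It
contains $\Krat(S)$. See~\cite[Section~2.2]{CFH} for the non-ergodic case.

\begin{theorem}[Host--Kra~\cite{HK2}, Leibman~\cite{L3}]\label{T:PET}
Let $q_1,\dots,q_\ell\in\Z[t]$ be non-constant polynomials with non-constant
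pairwise differences. If $g\in L^\infty(\mu)$ and $\E(g|\CZ_\infty(S))=0$, then
$$
\lim_{|I|\to\infty}\E_{n\in I}\int S^{q_1(n)}g\cdots S^{q_\ell(n)}g\,d\mu=0 .
$$
\end{theorem}

This is usually stated for ergodic $S$. The general case follows by bounded
convergence, since the hypothesis on $g$ passes to almost every ergodic
component~\cite[Section~2.2]{CFH}. The next result is the non-ergodic form of
the structure theorem of~\cite{HK1}.

\begin{theorem}[{Chu--Frantzikinakis--Host~\cite[Proposition~3.1]{CFH}}]
\label{T:structure}
Let $k\in\N$. Every bounded real $\CZ_k(S)$-measurable function is a limit in
$L^1(\mu)$ of bounded real functions $\tilde g$ such that
$(\tilde g(S^mx))_{m\in\N}$ is a nilsequence for almost every $x$.
\end{theorem}

We apply it through the following variant of~\cite[Corollary~3.5]{FZ}, whose
proof we recall.

\begin{lemma}\label{L:decomp}
Let $g\in L^\infty(\mu)$ be real with $\E(g|\Krat(S))=0$, and let $\ve>0$.
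Then $g=g^{\rm u}+g^{\rm s}+g^{\rm e}$, where the three functions are bounded
and real, $\E(g^{\rm u}|\CZ_\infty(S))=0$, $\norm{g^{\rm e}}_1\leq\ve$, and
$(g^{\rm s}(S^mx))_{m\in\N}$ is an aperiodic nilsequence for almost every $x$.
\end{lemma}

\begin{proof}
Put $g':=\E(g|\CZ_\infty(S))$ and $g^{\rm u}:=g-g'$. By the martingale theorem
there is $\tilde g$ as in Theorem~\ref{T:structure} with
$\norm{g'-\tilde g}_1\leq\ve/2$. Put
$g^{\rm s}:=\tilde g-\E(\tilde g|\Krat(S))$ and $g^{\rm e}:=g'-g^{\rm s}$.
Since $\E(g'|\Krat(S))=0$, we have $\norm{g^{\rm e}}_1\leq\ve$.

For a nilsequence $\phi$, let $\phi_k(m)$ be its mean along $m+k!\,\N$. The
sequence $\phi_k$ is periodic, and $\phi\mapsto\phi_k$ is a linear contraction
for the uniform norm. If $\phi$ is basic, then by~\eqref{E:mean} the sequences
$\phi_k$ coincide for all large $k$. Hence for every nilsequence $\phi$ they
converge uniformly to a nilsequence $\phi_\infty$. Now take
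$\phi(m)=\tilde g(S^mx)$. For almost every $x$, the pointwise ergodic theorem
and the martingale theorem give $g^{\rm s}(S^mx)=\phi(m)-\phi_\infty(m)$ for
all $m\in\N$, and this is a nilsequence. It is aperiodic for almost every $x$
by the pointwise ergodic theorem, because $\E(g^{\rm s}|\CI(S^q))=0$ for all
$q\in\N$.
\end{proof}

\section{A partial characteristic factor}

In this section we treat the summand $g^{\rm u}$. For the intervals $[N]$ the
statement is~\cite[Proposition~4.1]{FH}.

\begin{proposition}\label{P:uniform}
Suppose that $T$ has zero entropy and $\deg(p)\geq2$. If
$f,g\in L^\infty(\mu)$ are real and $\E(g|\CZ_\infty(S))=0$, then
$\norm{A_I(f,g)}_1\to0$ as $|I|\to\infty$.
\end{proposition}

\begin{proof}
By linearity and uniform approximation we may assume that $f$ takes values in
$\{0,1\}$ and that $|g|\leq1$. Write $g_n:=S^{p(n)}g$. Fix $H\in\N$ and
$0<\delta\leq1/2$, let $\pi_H$ and $E_H$ be as in Section~\ref{SS:entropy},
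and define
$$
D_n:=\sum_{h=1}^HT^{n+h}f\cdot g_{n+h},\qquad
M_n:=\frac12\sum_{s=\pm1}\ \sum_{w\in\{0,1\}^H}\pi_H(w)
\prod_{h=1}^H(1+s\delta w_hg_{n+h}).
$$
On expanding, $M_n-1$ becomes a linear combination of the products
$\prod_{h\in J}g_{n+h}$, $\emptyset\neq J\subset[H]$, with coefficients that
do not depend on $n$. Since $\deg(p)\geq2$, Theorem~\ref{T:PET} applies to the
polynomials $p(t+h)$, $h\in J$. Thus
\begin{equation}\label{E:M}
\lim_{|I|\to\infty}\E_{n\in I}\int(M_n-1)\,d\mu=0 .
\end{equation}

All terms of the double sum defining $M_n(x)$ are non-negative. Keep only one,
with $w$ equal to $W_n(x):=(f(T^{n+h}x))_{h\in[H]}$ and with
$sD_n(x)=|D_n(x)|$. As $\log(1+u)\geq u-u^2$ for $|u|\leq1/2$, we get almost
everywhere
$$
M_n-1\geq\log M_n\geq\log\pi_H(W_n)-\log2+\delta|D_n|-\delta^2H .
$$
Since $T$ preserves $\mu$, the word $W_n$ has distribution $\pi_H$, and so
$\int\log\pi_H(W_n)\,d\mu=-E_H$. We integrate the last inequality, average
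over $n\in I$, and use~\eqref{E:M}. The functions $A_I(f,g)$ and
$\frac1H\E_{n\in I}D_n$ differ by at most $2H/|I|$, so we obtain
$$
\limsup_{|I|\to\infty}\norm{A_I(f,g)}_1
\leq\limsup_{|I|\to\infty}\frac1H\,\E_{n\in I}\norm{D_n}_1
\leq\delta+\frac{E_H+\log2}{\delta H}.
$$
Now let $H\to\infty$, so that $E_H/H\to0$, and then let $\delta\to0$.
\end{proof}

\section{The rational Kronecker factor is characteristic}

We turn to the summand $g^{\rm s}$. We first show that aperiodic nilsequences
sampled along $p(n)$ and $p(n+h)$ are orthogonal, and then use this to
eliminate $T$.

\subsection{The centre of a polynomial}

\begin{definition}
The \emph{centre} of a polynomial $P(t)=a_dt^d+a_{d-1}t^{d-1}+\cdots$ of degree
$d\geq1$ is $c(P):=-a_{d-1}/(da_d)$, the mean of its complex roots. A real
polynomial is \emph{irrational} if it has an irrational coefficient other than
the constant term.
\end{definition}

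Suppose that $d\geq2$ and that $V$ has degree $k\geq1$ and leading coefficient
$v$. Then $V\circ P-vP^k$ has degree at most $kd-d\leq kd-2$, and so
\begin{equation}\label{E:centre}
c(V\circ P)=c(P^k)=c(P).
\end{equation}

\begin{lemma}\label{L:centre}
Let $P_1,P_2\in\Z[t]$ have degrees at least $2$ and distinct centres. If at
least one of $U_1,U_2\in\R[t]$ is irrational, then so is
$U_1\circ P_1+U_2\circ P_2$.
\end{lemma}

\begin{proof}
Let $\alpha$ be an irrational coefficient of $U_1$ or $U_2$ other than a
constant term. Choose a $\Q$-linear map $\lambda\colon\R\to\Q$ with
$\lambda(1)=0$ and $\lambda(\alpha)=1$. Applying it to the coefficients of
$U_1,U_2$ gives polynomials $V_1,V_2$, not both constant. If the conclusion
fails, then $V_1\circ P_1+V_2\circ P_2$ is a constant $\kappa$. Hence neither
$V_i$ is constant, and $V_1\circ P_1=(\kappa-V_2)\circ P_2$.
By~\eqref{E:centre} this forces $c(P_1)=c(P_2)$, a contradiction.
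\end{proof}

\subsection{An orthogonality property of nilsequences}

\begin{proposition}\label{P:orth}
Let $p\in\Z[t]$ satisfy $\deg(p)\geq2$ and $p(\N)\subset\N$. If
$\phi_1,\phi_2$ are nilsequences and $\phi_1$ is aperiodic, then
$$
\lim_{|I|\to\infty}\E_{n\in I}\,\phi_1(p(n))\cdot\phi_2(p(n+h))=0
\qquad\text{for every }h\in\N .
$$
\end{proposition}

\begin{proof}
Assume that $|\phi_i|\leq1$ and let $0<\ve<1$. For $i=1,2$ choose a basic
nilsequence $\psi_i(m)=F_i(R_i^my_i)$, on a minimal nilsystem $(Y_i,R_i)$,
with $|\phi_i-\psi_i|\leq\ve$. Take $r$ that satisfies (N1) for both systems.
Fix $j\in[r]$, let $j_1:=j$ and $j_2:=j+h$, and put
$$
P_i(t):=\frac{p(rt+j_i)-p(j_i)}r\in\Z[t],\qquad
Q_i:=R_i^r,\qquad y_i':=R_i^{p(j_i)}y_i .
$$
Then $\psi_i(p(rn+j_i))=F_i(Q_i^{P_i(n)}y_i')$, and the centres
$c(P_i)=(c(p)-j_i)/r$ are distinct. Let $Y_i'$ be the component of $y_i'$, so
that $(Y_i',Q_i)$ is a connected minimal nilsystem.

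We claim that $(Q_1^{P_1(n)}y_1',Q_2^{P_2(n)}y_2')$ is well distributed in
$Y_1'\times Y_2'$. Let $Z_i$ be the torus attached to $Y_i'$ by (N2), and let
$z_i$ be the image of $y_i'$ in it. By (N3), applied to $Y_1'\times Y_2'$, it
is enough to check the claim in $Z_1\times Z_2$. Let $\chi_i$ be characters of
$Z_i$, not both trivial, and write $\chi_i(Q_i^mz_i)=\e(U_i(m))$ with
$U_i\in\R[t]$. The orbit of $z_i$ is dense in the torus $Z_i$. So if $\chi_i$
is non-trivial, then $\e(U_i(m))$ takes infinitely many values and $U_i$ is
irrational. By Lemma~\ref{L:centre} and Weyl's theorem on polynomial
exponential sums,
$$
\lim_{|I|\to\infty}\E_{n\in I}\,\e\bigl(U_1(P_1(n))+U_2(P_2(n))\bigr)=0 .
$$
The claim follows from Weyl's criterion.

Therefore
$$
\lim_{|I|\to\infty}\E_{n\in I}\,\psi_1(p(rn+j))\cdot\psi_2(p(rn+j+h))
=\int_{Y_1'}F_1\cdot\int_{Y_2'}F_2 .
$$
By~\eqref{E:mean}, the two integrals are means of $\psi_1$ and $\psi_2$ along
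progressions. The first has modulus at most $\ve$, because $\phi_1$ is
aperiodic, and the second has modulus at most $2$. We average over $j\in[r]$
and replace $\psi_1,\psi_2$ by $\phi_1,\phi_2$, which changes each product by
at most $3\ve$. This gives
$$
\limsup_{|I|\to\infty}
\bigl|\E_{n\in I}\,\phi_1(p(n))\cdot\phi_2(p(n+h))\bigr|\leq5\ve ,
$$
and $\ve$ was arbitrary.
\end{proof}

\subsection{Eliminating the linear iterate}
The next statement holds for every $T$, whatever its entropy.

\begin{proposition}\label{P:structured}
Let $p$ be as in Proposition~\ref{P:orth} and let $f,g\in L^\infty(\mu)$ be
real. If $(g(S^mx))_{m\in\N}$ is an aperiodic nilsequence for almost every
$x$, then $\norm{A_I(f,g)}_1\to0$ as $|I|\to\infty$.
\end{proposition}

\begin{proof}
Assume that $|f|,|g|\leq1$. For $h\in\N$ let
$$
\delta_h(I):=\int\bigl|\E_{n\in I}\,g(S^{p(n)}x)\cdot
g(S^{p(n+h)}T^{-h}x)\bigr|\,d\mu(x).
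$$
Since $T$ preserves $\mu$, for almost every $x$ both $(g(S^mx))$ and
$(g(S^mT^{-h}x))$ are aperiodic nilsequences. By Proposition~\ref{P:orth} and
bounded convergence, $\delta_h(I)\to0$ as $|I|\to\infty$.

Fix $I$, let the function $s$ be the sign of $A_I(f,g)$, and put
$g_n:=S^{p(n)}g$ and $u_n:=T^{-n}(s\cdot g_n)$. Then $|u_n|\leq1$ and
$$
\norm{A_I(f,g)}_1=\int f\cdot\E_{n\in I}u_n\,d\mu\leq\norm{\E_{n\in I}u_n}_2 .
$$
Moreover,
$$
\bigl|\E_{n\in I}\langle u_n,u_{n+h}\rangle\bigr|
=\Bigl|\int s\cdot T^{-h}s\cdot
\E_{n\in I}\bigl(g_n\cdot T^{-h}g_{n+h}\bigr)\,d\mu\Bigr|\leq\delta_h(I).
$$
We now apply van der Corput's argument, that is, we shift $n$, use convexity,
and expand the square. For every $H\in\N$ we get
$$
\norm{\E_{n\in I}u_n}_2^2
\leq\E_{n\in I}\norm{\E_{h\in[H]}u_{n+h}}_2^2+O\Bigl(\frac H{|I|}\Bigr)
\leq\frac1H+\max_{h\in[H]}\delta_h(I)+O\Bigl(\frac H{|I|}\Bigr),
$$
with absolute implied constants. Let $|I|\to\infty$ and then $H\to\infty$.
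\end{proof}

Putting the two summands together gives the estimate on which all three
theorems rest.

\begin{proposition}\label{P:main}
Suppose that $T$ has zero entropy and $\deg(p)\geq2$. Then for all
$f,g\in L^\infty(\mu)$,
$$
\limsup_{|I|\to\infty}\norm{A_I(f,g)}_2
\leq\norm f_\infty\cdot\norm{\E(g|\Krat(S))}_2 .
$$
\end{proposition}

\begin{proof}
For $q=1,2$ we have the trivial bound
$\norm{A_I(f,g)}_q\leq\norm f_\infty\norm g_q$. So it is enough to show that
$A_I(f,g)\to0$ when $\E(g|\Krat(S))=0$, and we may take $f$ and $g$ real.
Replacing $(S,p)$ by $(S^{-1},-p)$ if necessary, and then $(g,p)$ by
$(S^{-b}g,p+b)$ for a large integer $b$, we may also assume that
$p(\N)\subset\N$. Decompose $g$ by Lemma~\ref{L:decomp}. Apply
Proposition~\ref{P:uniform} to $g^{\rm u}$, Proposition~\ref{P:structured} to
$g^{\rm s}$, and the trivial bound to $g^{\rm e}$. We get
$\limsup_{|I|\to\infty}\norm{A_I(f,g)}_1\leq\ve\norm f_\infty$ for every
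$\ve>0$. The averages are uniformly bounded, so they tend to $0$ in $L^2(\mu)$
as well.
\end{proof}

\section{Convergence and recurrence}

\subsection{Proof of Theorems~\ref{T:conv} and~\ref{T:char} (Convergence)}
Let $v_r:=\E(g|\CI(S^r))$. The function $S^{p(n)}v_r$ depends only on $n$
modulo $r$. Applying the mean ergodic theorem for $T^r$ on each residue class,
we see that $A_I(f,v_r)\to L_r$ in $L^2(\mu)$ as $|I|\to\infty$. By
Proposition~\ref{P:main} for the function $g-v_{k!}$,
$$
\limsup_{|I|\to\infty}\norm{A_I(f,g)-L_{k!}}_2
\leq\norm f_\infty\cdot\norm{\E(g|\Krat(S))-v_{k!}}_2 ,
$$
and the right side tends to $0$ as $k\to\infty$. Hence the averages $A_I(f,g)$
satisfy the Cauchy criterion as $|I|\to\infty$, and their limit is also the
limit of $L_{k!}$. If $\E(f|\Krat(T))=0$ or $\E(g|\Krat(S))=0$, then every
$L_r$ is zero. \qed

\subsection{Proof of Theorem~\ref{T:rec} (Recurrence)}
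This deduction is the usual one; compare~\cite{FZ,FH}. Choose $r\in\N$ such
that $v:=\E(\one_A|\CI(S^r))$ is within $\ve/2$ of $\E(\one_A|\Krat(S))$ in
$L^2(\mu)$, and let $u:=\E(\one_A|\CI(T^r))$. As $p(0)=0$, we have
$S^{p(rn)}v=v$ for all $n$, so the averages of
$T^{rn}\one_A\cdot S^{p(rn)}v$ tend to $uv$ in $L^2(\mu)$. Apply
Proposition~\ref{P:main} to the zero entropy transformation $T^r$, the
polynomial $p(rt)$, and the functions $\one_A$ and $\one_A-v$. Integrating
over $A$, we find that
$$
\liminf_{|I|\to\infty}\E_{n\in I}\,\mu(A\cap T^{-rn}A\cap S^{-p(rn)}A)
\geq\int_Auv\,d\mu-\frac\ve2 .
$$
The last integral is at least $\mu(A)^3$, by an inequality of
Chu~\cite[Lemma~1.6]{Chu}. Indeed, $u>0$ almost everywhere on $A$ and
$\int_Au^{-1}\,d\mu=\mu(\{u>0\})\leq1$, and likewise for $v$. So H\"older's
inequality gives
$$
\mu(A)^3\leq\int_Auv\,d\mu\cdot\int_Au^{-1}\,d\mu\cdot\int_Av^{-1}\,d\mu
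\leq\int_Auv\,d\mu .
$$
Thus every sufficiently long interval contains an $n$ with
$\mu(A\cap T^{-rn}A\cap S^{-p(rn)}A)\geq\mu(A)^3-\ve$, and the corresponding
integers $rn$ have bounded gaps. \qed

\end{document}
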